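\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\renewcommand{\paragraph}[1]{\vspace{2mm}\noindent{\bf #1.}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\dd}{\,\mathrm d}

\title{Selling to Buyers with Private Budgets:\\ A Deterministic Demand-Based Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buyers of bandwidth, computing capacity or advertising have budgets that the seller cannot observe. We ask whether a deterministic truthful auction can guarantee a constant fraction of the optimal liquid welfare. For one divisible good, the best known approximation factors were $O(\log n)$ without randomization and $34$ with it. We give deterministic auctions that price each buyer from the demand curves of the others. The factor is $2$ for linear values, $2.62$ for concave values under any convex packing constraint, and $4+\epsilon$ for subadditive values, even with indivisible units. No deterministic truthful auction attains $1.39$.
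\end{abstract}

\section{Introduction}

Many resources are sold by the fraction. A network operator divides bandwidth among carriers, a cloud provider divides a cluster among tenants, and a publisher divides a day of impressions among advertisers. Buyers in these markets have budgets, and the seller rarely knows what they are. The seller also has reasons to avoid lotteries. The outcome of a deterministic auction can be checked against the bids, and a guarantee on its performance holds in every sale rather than on average.

Once budgets are present, no truthful auction approximates the buyers' total value within a factor better than the number of buyers, $n$. \citet{DPL14} therefore proposed to measure efficiency by \emph{liquid welfare}, which counts each buyer's value only up to her budget. It is the most that a fully informed seller could collect for the allocation. For one divisible good, linear values and \emph{public} budgets, they showed that two deterministic auctions obtain half of the optimal liquid welfare.

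This paper asks whether a deterministic auction can obtain a constant fraction when budgets are \emph{private}. For this case, \citet{DPL14} gave deterministic auctions with approximation factors $O(\log n)$ for concave values and $O(\log^2 n)$ for subadditive values. They singled out a constant factor, even for linear values, as their main open problem. \citet{LX15} obtained the factor $34$ by random sampling, but to our knowledge the deterministic bounds have not been improved since. The obstacle is that a buyer's prices cannot depend on her own budget, while what she buys does. If each buyer is priced generously from the reports of the others, their purchases together can exceed the supply. If each is priced cautiously, the buyers can price one another out, and little is sold.

Our starting point is the demand-based auction of \citet{FHL20}. They replace a buyer whose utility is not linear in money by a linear buyer with the same expected demand curve. The proxies determine the price that each real buyer faces, and she receives what she demands at that price. For a buyer with value $v$ and budget $B$, the proxy is the random bid $\min\{v,B/U\}$, where $U$ is uniform on $[0,1]$. We lay the realizations of this bid side by side instead of drawing one, so that the proxy bids $\min\{v,B/x\}$ for the $x$-th unit (Section~\ref{sec:auctions}). Vickrey pricing against the other proxies then gives each buyer a deterministic price schedule. These schedules oversell, because a buyer who gets her first units cheaply has money left for more. We repair this by shrinking each schedule by a constant factor and inflating the proxies to match.

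The resulting auctions are dominant-strategy incentive compatible in both values and budgets. For one good and linear values, we obtain a $2$-approximation (Theorem~\ref{thm:linear}). The guarantee that \citet{DPL14} proved for public budgets is thus available with private ones. For concave values, we obtain a $\frac{3+\sqrt5}{2}\approx 2.62$-approximation (Theorem~\ref{thm:concave}). This bound holds for every convex, downward-closed set of feasible allocations, including polymatroids and capacitated networks. It also extends to buyers with a private convex cost of spending (Section~\ref{sub:soft}).

When values are only subadditive or units are indivisible, we give each buyer a single per-unit price, read off an ascending clock that ignores her own report. This yields a deterministic $(4+\epsilon)$-approximation (Theorem~\ref{thm:subadditive}). With one coin flip, the same factor holds for arbitrary monotone values, the setting in which \citet{LX15} obtained $34$ (Corollary~\ref{cor:coin}). We do not determine the optimal constants. For linear values, we raise the lower bound for deterministic auctions from $4/3$ to $1.39$ (Proposition~\ref{prop:lower}), which leaves a gap to $2$.

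\subsection{Related Work}

The closest papers are \citet{DPL14} and \citet{LX15}. Besides the results above, they show that with public budgets and linear values the best factor lies between $4/3$ and $1.618$. Our contribution concerns private budgets. Later truthful mechanisms for this case are randomized or rely on a prior: see \citet{LX17} for several goods in large markets, \citet{EFV19} for online arrivals, and \citet{FLP19} for combinatorial auctions. Liquid welfare has also been studied for pacing equilibria \citep{AK26} and for standard formats such as the uniform-price auction \citep{KST26}.

A related literature asks for Pareto efficiency. \citet{DLN12} show that deterministic truthful auctions cannot achieve it with private budgets. Positive results assume public budgets \citep{GMP15} or use random payments to deter overstated budgets \citep{BCMX10}.

We borrow several tools. The use of demand curves as proxies is from \citet{FHL20}, who study Bayesian objectives and use lotteries to maintain feasibility. Our schedules are rescaled versions of the prices of \citet{Vic61}. The proxy allocation solves a convex program of the kind introduced by \citet{EG59} and used for pacing by \citet{Con22}, and we bound the optimum by its market prices as \citet{DPL14} do. Pricing each agent from the reports of the others appears in \citet{Kov02} and \citet{Seg03}, and together with quantity caps in \citet{BGN03}. Withholding a constant share of the supply to secure incentives is the idea behind the partial allocation mechanism of \citet{CGG13}. What is new here is a choice of proxies and schedules under which the buyers' actual purchases are both feasible and approximately efficient.

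\section{Model}
\label{sec:model}

A seller divides a resource among $n$ buyers. Buyer $i$ receives a quantity $x_i\geq0$ and pays $t_i\geq0$. The vector $x$ must lie in a publicly known set $X$.

\paragraph{Environments} We consider three kinds of feasible sets.
\begin{itemize}
\item \textbf{Packing environment:} $X\subset\R^n_+$ is compact, convex and downward closed, and has nonempty interior.
\item \textbf{One divisible good:} the packing environment $X=\{x\geq0:\sum_ix_i\leq1\}$.
\item \textbf{Identical units:} $X$ consists of the nonnegative integer vectors with sum at most $k$.
\end{itemize}

\paragraph{Buyers' Types} Buyer $i$ has a private budget $B_i\in(0,\infty)$ and a private valuation $v_i:\R_+\to\R_+$, which is non-decreasing and right-continuous with $v_i(0)=0$. Her utility is $v_i(x_i)-t_i$ if $t_i\leq B_i$, and $-\infty$ otherwise. A valuation is \emph{subadditive} if $v_i(x+x')\leq v_i(x)+v_i(x')$. It is \emph{linear} if it is proportional to the quantity, in which case $v_i$ also denotes the value per unit. For a concave valuation, $v_i'$ is the left derivative.

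\paragraph{Mechanisms} A deterministic mechanism maps reported types to an allocation in $X$ and payments. It is \emph{truthful} if reporting her true type always maximizes a buyer's utility, whatever the others report, and gives her nonnegative utility.

Each of our auctions offers buyer $i$ a menu of quantities and prices. The menu contains the option $(0,0)$ and depends only on the other buyers' reports. The auction assigns her an \emph{optimal purchase}, that is, an affordable option that maximizes her reported utility. Such an auction is truthful however it breaks ties, since a misreport only leads to another option on the same menu. The work lies in showing that the purchases are feasible and valuable.

\paragraph{Seller's Objective} The \emph{liquid value} of buyer $i$ is $W_i(x_i)=\min\{v_i(x_i),B_i\}$. The \emph{liquid welfare} of an allocation is $\LW(x)=\sum_iW_i(x_i)$, and $\OPT=\max_{x\in X}\LW(x)$. A mechanism is a \emph{$\rho$-approximation} if its liquid welfare is at least $\OPT/\rho$ for every profile of types.

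\section{Deterministic Demand-Based Auctions}
\label{sec:auctions}

This section first recalls how demand-based auctions treat budgets and why they cannot be derandomized by taking expectations. It then defines our two auctions.

\subsection{Randomized Budget Caps}

At a per-unit price $p\leq v$, a buyer with linear value $v$ and budget $B$ demands $\min\{1,B/p\}$ of the good. This is also the probability that $\min\{v,B/U\}\geq p$. \citet{FHL20} use this identity to run a second-price auction on the random bids. A buyer whose highest competing bid is $p\leq v$ pays $\min\{p,B\}$ and wins with probability $\min\{1,B/p\}$, which is her demand at $p$.

For a divisible good, one could try to replace the outcome by its expectation. This fails, because the budget constraint then applies only to the average payment.

\begin{example}[Taking expectations]
Buyer 2 has value $10$ and budget $1$, so buyer 1 faces the price $\min\{10,1/U\}$. Buyer 1 has value $100$ and budget $2$. If she reports a budget $B\in[1,10]$, her expected payment is $1+\ln B$. When only this expectation is charged, she can afford to report $B=e$. The extra quantity costs her at most $10$ per unit, so she gains.
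\end{example}

\subsection{Scaled Vickrey Auctions}

We keep the proxy and discard the draw. A \emph{proxy curve} is a non-increasing function $g_i:(0,\infty)\to\R_+$, integrable near zero, that is computed from buyer $i$'s report alone. We read $g_i(x)$ as her bid for the $x$-th unit and write $f_i(x)=\int_0^xg_i$. For example, the random bid above corresponds to $g_i(x)=\min\{v_i,B_i/x\}$.

In a packing environment, let $\bar x_i=\max_{z\in X}z_i$. For $x\in[0,\bar x_i]$, the loss that the other proxies suffer when buyer $i$ takes $x$ is
\[
E_i(x)=\max_{z\in X}\sum_{j\neq i}f_j(z_j)\;-\max_{z\in X:\,z_i=x}\sum_{j\neq i}f_j(z_j).
\]

\begin{definition}[Scaled Vickrey Auction]
\label{def:scaled}
Fix a rule for computing proxy curves and a \emph{scale} $a\in(0,1]$.
\begin{enumerate}
\item The seller computes a \emph{proxy allocation} $x^*\in\arg\max_{z\in X}\sum_if_i(z_i)$.
\item Buyer $i$ is offered every quantity $y\in[0,a\bar x_i]$ at the price $P_i(y)=a\,E_i(y/a)$.
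\item She receives $y_i$, the smallest of her optimal purchases that is at least $ax_i^*$, and pays $P_i(y_i)$.
\end{enumerate}
\end{definition}

The schedule $P_i$ does not depend on buyer $i$'s report. The proxy allocation only breaks her ties. The auction is therefore truthful, provided that the purchases in step 3 exist and are jointly feasible. Without scaling, they need not be feasible.

\begin{example}[Unscaled schedules]
\label{ex:unscaled}
Two buyers of one divisible good have value $100$ and budget $1$. Let $g_i(x)=\min\{100,1/x\}$ and $a=1$. Then $P_i(y)=-\ln(1-y)$ for $y\leq0.99$. Each buyer spends her budget on $1-1/e$ of the good, and together they buy more than $1.26$.
\end{example}

Our analysis compares each schedule with a market price for the proxies.

\begin{lemma}
\label{lem:prices}
In a packing environment, the following hold.
\begin{enumerate}
\item[(i)] Each $P_i$ is continuous, convex and non-decreasing, with $P_i(0)=0$.
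\item[(ii)] There is a vector $p\geq0$ such that $p\cdot z\leq p\cdot x^*$ for all $z\in X$, and for each $i$, $g_i\geq p_i$ on $(0,x_i^*)$ and $g_i\leq p_i$ on $(x_i^*,\infty)$.
\item[(iii)] For any such $p$, the slope of $P_i$ is at most $p_i$ to the left of $ax_i^*$ and at least $p_i$ to the right of $ax_i^*$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{apx:prices}. Part (iii) shows what scaling achieves. Buyer $i$ can get a discount on the market price only for her first $ax_i^*$ units. Every further unit costs at least $p_i$.

\subsection{Clock Auctions with Per-Unit Prices}
\label{sub:clock}

Our second auction needs no concavity and offers each buyer a single per-unit price. Let the supply be $K=1$ for one divisible good and $K=k$ for identical units. Let the \emph{cap} be $u=1/2$ in the first case and $u=\lceil k/2\rceil$ in the second, and put $s=K-u$. A quantity is \emph{admissible} if it lies in $[0,u]$ and, in the case of identical units, is an integer.

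The \emph{demand} $d_i(p)$ is the smallest maximizer of $v_i(x)-px$ over admissible $x$ with $px\leq B_i$. It is non-increasing in $p$ and tends to $d_i(0)$ as $p\downarrow0$ (Appendix~\ref{apx:clock}).

As \citet{LX15} point out, ties are delicate with budgets, since a buyer may strictly want a quantity that she can only just afford. We avoid ties by raising prices one buyer at a time. Fix $\gamma>1$. At time $\tau\in\mathbb Z$, the clock price of buyer $i$ is
\[
r_i(\tau)=\gamma^{\lfloor(\tau+i)/n\rfloor},
\]
and $r_i(-\infty)=0$. Exactly one price changes between consecutive times, and at any time the prices are within a factor $\gamma$ of each other. We abbreviate $d_i(r_i(\tau))$ to $d_i[\tau]$.

\begin{definition}[Clock Auction]
\label{def:clock}
Let $\tau_i$ be the earliest time in $\mathbb Z\cup\{-\infty\}$ at which $\sum_{j\neq i}d_j[\tau]\leq s$. Buyer $i$ is offered every admissible quantity at the per-unit price $r_i(\tau_i)$, and receives $y_i=d_i[\tau_i]$.
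\end{definition}

\begin{proposition}
\label{prop:clock}
For all valuations, the clock auction is well defined, truthful and feasible.
\end{proposition}

\begin{proof}
Since $d_j(p)\leq B_j/p$, the inequality defining $\tau_i$ holds for all large $\tau$. If it holds for every integer, it also holds in the limit $\tau=-\infty$. Hence $\tau_i$ exists. It does not depend on buyer $i$'s report, so the auction is truthful. Finally, let $i$ be a buyer with the earliest $\tau_i$. Every other buyer $j$ receives at most $d_j[\tau_i]$, so the total sold is at most $u+s=K$.
\end{proof}

\section{Performance Guarantees}
\label{sec:guarantees}

We prove guarantees for three increasingly general classes of valuations and then give a lower bound.

\subsection{One Good and Linear Values}
\label{sub:linear}

For one divisible good and linear values, we use the scale $a=1/2$ and the proxy curve
\begin{equation}
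\label{eq:linear proxy}
g_i(x)=\begin{cases}v_i & x\leq 2B_i/v_i,\\[1mm] \dfrac{B_i}{x-B_i/v_i} & x>2B_i/v_i,\end{cases}
\end{equation}
with $g_i\equiv0$ if $v_i=0$. At a price $p<v_i$, this proxy demands $B_i/p+B_i/v_i$. The first term is what the buyer can afford, and the second is the quantity at which her value reaches her budget. A buyer whose value is close to the price is thus counted twice, and a buyer with a very high value is counted once.

\begin{theorem}
\label{thm:linear}
For one divisible good, linear values and private budgets, the scaled Vickrey auction with $a=1/2$ and proxy curves \eqref{eq:linear proxy} is a deterministic truthful $2$-approximation.
\end{theorem}

We first describe the proxy allocation. If all values are zero, the claim is trivial. Otherwise, some proxy curve is everywhere positive, so $\sum_ix_i^*=1$ and the supply constraint has a Lagrange multiplier $p>0$. The vector $(p,\dots,p)$ satisfies Lemma~\ref{lem:prices}(ii). Rescaling all values and budgets rescales the schedules by the same factor, so we may assume $p=1$. Then $x_i^*=B_i+B_i/v_i$ if $v_i>1$, $x_i^*\leq2B_i$ if $v_i=1$, and $x_i^*=0$ if $v_i<1$. Define
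\[
\beta_i=\begin{cases}B_i& v_i>1,\\ x_i^*/2& v_i=1,\\ 0& v_i<1,\end{cases}
\qquad\qquad A=\sum_i\beta_i .
\]
Reading $\beta_i/v_i$ as zero when $\beta_i=0$, we have $\beta_i\leq B_i$ and $x_i^*=\beta_i+\beta_i/v_i$. Therefore
\begin{equation}
\label{eq:supply}
A+\sum_i\beta_i/v_i=1,\qquad\text{and in particular}\qquad 0<A\leq1.
\end{equation}

A buyer with a high value may purchase more than her proxy's share $x_i^*$. The next lemma shows that she cannot afford more than her proportional share $\beta_i/A$.

\begin{lemma}
\label{lem:share}
If $v_i>1$ and $b=\beta_i/A<1/2$, then $P_i(b)\geq B_i$.
\end{lemma}

The proof is in Appendix~\ref{apx:share}. It pairs each of her first $b/2$ units with one of her next $b/2$ units. Measured against the price $A$, the surcharge on the later unit covers the discount on the earlier one. The second term in the proxies' demand makes this pairing work when other buyers drop out as the price rises.

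\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We show that $y_i$ exists, $y_i\leq\beta_i/A$ and $W_i(y_i)\geq\beta_i$. By Lemma~\ref{lem:prices}(iii), the slope of $P_i$ is at most $1$ to the left of $x_i^*/2$ and at least $1$ to its right. In particular, $P_i(x_i^*/2)\leq x_i^*/2\leq B_i$.

If $v_i\leq1$, then $x_i^*/2=\beta_i$ is an optimal purchase, so $y_i=\beta_i\leq\beta_i/A$ and $W_i(y_i)=\beta_i$.

If $v_i>1$, her utility is strictly increasing up to $x_i^*/2$, so every optimal purchase is at least $x_i^*/2$. Since $v_ix_i^*/2=B_i(v_i+1)/2\geq B_i$, we get $W_i(y_i)=B_i=\beta_i$. Let $b=\beta_i/A$. If $b\geq1/2$, then $y_i\leq b$ because the menu ends at $1/2$. If $b<1/2$, then convexity and Lemma~\ref{lem:share} give $P_i(y)\geq(y/b)P_i(b)>B_i$ for every $y>b$, so again $y_i\leq b$.

Summing over buyers, $\sum_iy_i\leq1$ and $\LW(y)\geq A$. It remains to bound the optimum. For every quantity $z_i$, the difference $W_i(z_i)-z_i$ is at most $B_i-B_i/v_i$ if $v_i>1$, and at most $0$ otherwise. In both cases it is at most $\beta_i-\beta_i/v_i$. By \eqref{eq:supply},
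\[
\OPT\leq1+\sum_i(\beta_i-\beta_i/v_i)=2A.\qedhere
\]
\end{proof}

\subsection{Concave Values in Packing Environments}
\label{sub:concave}

Lemma~\ref{lem:share} uses the shape of the schedules for one good. In a general packing environment, we instead inflate the proxies enough that no buyer purchases more than her proxy's share. Let
\begin{equation}
\label{eq:concave proxy}
c=\frac{1+\sqrt5}{2},\qquad a=\frac1{1+c},\qquad g_i(x)=\min\Bigl\{v_i'(x),\frac{cB_i}{x}\Bigr\}.
\end{equation}
Since $c^2=1+c$, these constants satisfy $(1-a)c=1$ and $ac<1$.

\begin{theorem}
\label{thm:concave}
For any packing environment, concave values and private budgets, the scaled Vickrey auction with parameters \eqref{eq:concave proxy} is a deterministic truthful $\frac{3+\sqrt5}{2}$-approximation.
\end{theorem}

\begin{proof}
Take $p$ from Lemma~\ref{lem:prices} and fix a buyer, dropping her index. Since $g\geq p$ on $(0,x^*)$, we have $v'\geq p$ on $(0,x^*)$ and $px^*\leq cB$. Since $g\leq p$ on $(x^*,\infty)$, at least one of the following holds:
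\begin{enumerate}
\item[(V)] $v'\leq p$ on $(x^*,\infty)$;
\item[(B)] $px^*=cB$.
\end{enumerate}
Indeed, if $px^*<cB$, then $cB/x>p$ for $x$ slightly above $x^*$. There $v'(x)\leq p$, and concavity gives (V).

\emph{Feasibility.} On $[0,ax^*]$, the slope of $P$ is at most $p$. Her utility is therefore non-decreasing there, and $P(ax^*)\leq apx^*\leq acB<B$. Hence some optimal purchase is at least $ax^*$. To the right of $ax^*$, the slope of $P$ is at least $p$. In case (V), her utility is non-increasing beyond $x^*$. In case (B), every $y>x^*$ costs
\[
P(y)\geq p(y-ax^*)>(1-a)px^*=B.
\]
In both cases some optimal purchase lies in $[ax^*,x^*]$, so $ax^*\leq y\leq x^*$ for the assigned quantity $y$. As $X$ is downward closed, the purchases are jointly feasible.

\emph{Welfare.} For any quantity $z\geq0$, let $\Delta(z)=W(z)+p(x^*-z)$. Clearly $\Delta(z)\leq B+px^*\leq(1+c)B$. We claim that also $\Delta(z)\leq v(x^*)$. For $z\leq x^*$, this follows from $v'\geq p$ on $(0,x^*)$. For $z>x^*$, it follows from $v'\leq p$ in case (V), and from $\Delta(z)\leq B\leq px^*\leq v(x^*)$ in case (B). By concavity, $v(y)\geq a\,v(x^*)$. Since $a=1/(1+c)$,
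\[
\Delta(z)\leq(1+c)\min\{a\,v(x^*),B\}\leq(1+c)W(y).
\]
Now let $z\in X$ be an optimal allocation. Since $p\cdot z\leq p\cdot x^*$, we conclude that $\OPT\leq\sum_i\Delta_i(z_i)\leq(1+c)\LW(y)$.
\end{proof}

The constants in Theorems~\ref{thm:linear} and~\ref{thm:concave} are exact for these auctions. A lone buyer with a linear value and a large budget receives only the fraction $a$ of the good.

\subsection{Subadditive Values and Indivisible Units}
\label{sub:subadditive}

In the clock auction, different buyers stop at different times. The next lemma shows that a single price nevertheless accounts for the outcome.

\begin{lemma}
\label{lem:clock}
For all valuations, there is a number $p\geq0$ such that the outcome $y$ of the clock auction satisfies the following.
\begin{enumerate}
\item[(i)] $\LW(y)\geq pK/2$. For a single indivisible unit, $\LW(y)\geq p$.
\item[(ii)] $W_i(x)\leq W_i(y_i)+\gamma px$ for every buyer $i$ and every admissible quantity $x$.
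\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{apx:clock}. It looks at the last time at which total demand exceeds $s$, and shows that each buyer receives at least what she demanded then.

\begin{theorem}
\label{thm:subadditive}
For one divisible good or any number of identical units, subadditive values and private budgets, the clock auction is a deterministic truthful $(2+2\gamma)$-approximation.
\end{theorem}

\begin{proof}
Let $z$ be an optimal allocation. Since $K\leq2u$, each $z_i$ is the sum of two admissible quantities. The liquid value $W_i$ is subadditive, so Lemma~\ref{lem:clock}(ii) gives $W_i(z_i)\leq2W_i(y_i)+\gamma pz_i$. Summing and applying part (i),
\[
\OPT\leq2\LW(y)+\gamma pK\leq(2+2\gamma)\LW(y).\qedhere
\]
\end{proof}

Taking $\gamma=1+\epsilon/2$ gives the factor $4+\epsilon$.

\subsection{A Lower Bound}

The lower bound of $4/3$ in \citet{DPL14} holds even for public budgets. With private budgets, a deterministic auction faces a further constraint. Any option offered to a wealthy buyer is also open to a buyer who has a very high value and can only just pay for it.

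\begin{proposition}
\label{prop:lower}
No deterministic truthful mechanism is a $1.39$-approximation, even for one divisible good and two buyers with linear values and private budgets.
\end{proposition}

The proof is in Appendix~\ref{apx:lower}.

\section{Conclusions and Extensions}

A constant fraction of the optimal liquid welfare can be guaranteed without knowing budgets and without flipping coins. Replacing buyers by their demand curves gives each of them prices that she cannot influence. Feasibility, which demand-based auctions secure by a lottery, can instead be secured by offering each buyer a constant share of what the others leave.

Three questions remain open. The best deterministic factor for linear values lies between $1.39$ and $2$. We do not know whether a deterministic constant is possible for values that are not subadditive. Nor do our proofs cover buyers who choose among heterogeneous goods, since they use that each buyer receives a single quantity. We close with two extensions.

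\subsection{Arbitrary Valuations}

Without subadditivity, the cap can exclude a buyer who needs most of the supply. There is at most one such buyer in an optimal allocation, so one coin flip suffices. A randomized mechanism is \emph{universally truthful} if it is a lottery over deterministic truthful mechanisms.

\begin{corollary}
\label{cor:coin}
For one divisible good or any number of identical units, arbitrary monotone values and private budgets, there is a universally truthful mechanism whose expected liquid welfare is at least $\OPT/(1+3\gamma)$.
\end{corollary}

\begin{proof}
Let $L_1$ be the liquid welfare of the clock auction. Let $L_2$ be that of the clock auction that sells the whole supply as one indivisible unit. In the second auction, a winner has $W_i(K)=L_2$, and by Lemma~\ref{lem:clock} every loser has $W_i(K)\leq\gamma L_2$.

In an optimal allocation, at most one buyer receives more than $u$, and she contributes at most $\gamma L_2$. By Lemma~\ref{lem:clock}, the others contribute at most $(1+2\gamma)L_1$. Run the first auction with probability $(1+2\gamma)/(1+3\gamma)$ and the second otherwise.
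\end{proof}

\subsection{Soft Budgets}
\label{sub:soft}

Spending may also become gradually more costly, as when a buyer borrows. Let her utility be $v(x)-h(t)$ for $t\leq B$. The private cost $h$ is convex and continuously differentiable, with $h(0)=0$ and $h'\geq1$. Her liquid value is the most she would pay, $W(x)=\min\{B,h^{-1}(v(x))\}$. With $a$ as in \eqref{eq:concave proxy}, define her proxy curve by
\begin{equation}
\label{eq:soft proxy}
g(x)=\max\bigl\{q\geq0:\ (1-a)xq\leq B\ \text{ and }\ q\,h'((1-a)xq)\leq v'(x)\bigr\}.
\end{equation}
This is her inverse demand curve when a fraction $a$ of her spending is refunded. It reduces to \eqref{eq:concave proxy} when $h(t)=t$.

\begin{proposition}
\label{prop:soft}
With proxy curves \eqref{eq:soft proxy}, Theorem~\ref{thm:concave} holds for buyers with private concave values, private budgets and private costs of spending.
\end{proposition}

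The proof is in Appendix~\ref{apx:soft}.

\appendix
\section{Omitted Proofs}

\subsection{Market Prices}
\label{apx:prices}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
(i) Let $G_i(x)=\max\{\sum_{j\neq i}f_j(z_j):z\in X,\ z_i=x\}$. This function is concave because $X$ is convex and each $f_j$ is concave. It is non-increasing because $X$ is downward closed, so $E_i=G_i(0)-G_i$. It is upper semicontinuous by compactness. A concave, upper semicontinuous function on a closed interval is continuous. The claims about $P_i$ follow.

(ii) We use the standard optimality condition for concave programs \citep[Theorem~27.4]{Roc70}. Suppose that a concave function $F$ is finite on $\R_+^n$, and that $x^*$ maximizes it over a convex set $X\subset\R_+^n$ with nonempty interior. Then $F$ has a supergradient $p$ at $x^*$ with $p\cdot z\leq p\cdot x^*$ for all $z\in X$. For $F(z)=\sum_if_i(z_i)$, each $p_i$ is a supergradient of $f_i$ at $x_i^*$. This is the stated condition on $g_i$, and it implies $p_i\geq0$.

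(iii) For every $z\in X$,
\[
\sum_{j\neq i}\bigl(f_j(z_j)-f_j(x_j^*)\bigr)\leq\sum_{j\neq i}p_j(z_j-x_j^*)\leq-p_i(z_i-x_i^*).
\]
Hence $G_i(x_i^*)=\sum_{j\neq i}f_j(x_j^*)$ and $G_i(x)\leq G_i(x_i^*)-p_i(x-x_i^*)$ for all $x$. So $p_i$ is a subgradient of $E_i$ at $x_i^*$, and therefore of $P_i$ at $ax_i^*$.
\end{proof}

\subsection{Proportional Shares}
\label{apx:share}

\begin{proof}[Proof of Lemma~\ref{lem:share}]
Note that $\sum_{j\neq i}\beta_j=A(1-b)>0$. Let $\eta=\sum_{j\neq i}\beta_j/v_j$. Fix $x\in(0,2b)$ at which $E_i$ is differentiable, and let $q=E_i'(x)$.

The number $q$ is the Lagrange multiplier in the problem of dividing the supply $1-x$ among the other proxies. Thus there are quantities $z_j$ with $\sum_{j\neq i}z_j\leq1-x$ such that each $z_j$ maximizes $f_j(z)-qz$ over $z\geq0$. Some other proxy curve is everywhere positive, so $q>0$. By \eqref{eq:linear proxy},
\[
z_j=B_j/q+B_j/v_j\geq\beta_j/q+\beta_j/v_j\qquad\text{whenever }v_j>q.
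\]
If $q<1$, this applies to every buyer with $\beta_j>0$. For any $q$, we have the weaker bound $z_j\geq\beta_j/q-\beta_j/v_j$, whose right side is nonpositive when $v_j\leq q$. Summing over $j\neq i$,
\[
1-x\geq\frac{A(1-b)}{q}+\eta\quad\text{if }q<1,\qquad\qquad 1-x\geq\frac{A(1-b)}{q}-\eta\quad\text{always}.
\]
Put $r=q/A$ and $w=x-b$. Substituting $1-x=(1-b)-w$ and $1/r\geq2-r$ gives
\[
(1-b)(r-1)\geq w+\eta\quad\text{if }q<1,\qquad\qquad(1-b)(r-1)\geq w-\eta\quad\text{always}.
\]
If $r<1$, then $q<A\leq1$ and the first bound applies. If $r\geq1$, then the left side is at least $\max\{w-\eta,0\}$. In either case,
\[
(1-b)\Bigl(\frac{E_i'(x)}{A}-1\Bigr)\geq\min\bigl\{w+\eta,\ \max\{w-\eta,0\}\bigr\}
=\begin{cases}w+\eta& w\leq-\eta,\\ 0& |w|\leq\eta,\\ w-\eta& w\geq\eta.\end{cases}
\]
The right side is an odd function of $w$, so its integral over $w\in(-b,b)$ is zero. Hence $E_i(2b)=\int_0^{2b}E_i'(x)\dd x\geq2bA$, and $P_i(b)=\frac12E_i(2b)\geq bA=B_i$.
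\end{proof}

\subsection{The Clock Auction}
\label{apx:clock}

We first verify the properties of demand used in Section~\ref{sub:clock}. The smallest maximizer exists because $v_i$ is upper semicontinuous.

For monotonicity, let $p<p'$, $x=d_i(p)$ and $x'=d_i(p')$, and suppose that $x'>x$. Then both quantities are affordable at both prices. Optimality of $x$ gives $v_i(x')-v_i(x)\leq p(x'-x)$. Since $x'$ is the smallest maximizer at $p'$, we also have $v_i(x')-v_i(x)>p'(x'-x)$, a contradiction.

For the limit, let $x_0=d_i(0)$ and $\ell=\lim_{p\downarrow0}d_i(p)\leq x_0$. For small $p$, the quantity $x_0$ is affordable, so $v_i(\ell)\geq v_i(d_i(p))\geq v_i(x_0)-px_0$. Hence the admissible quantity $\ell$ maximizes $v_i$, and $\ell=x_0$.

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Let $\tau^*$ be the earliest time in $\mathbb Z\cup\{-\infty\}$ at which $\sum_jd_j[\tau]\leq s$. Then $\tau_i\leq\tau^*$ for every $i$. If $\tau^*=-\infty$, put $p=0$. Part (i) is then trivial, and every buyer faces the price zero.

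Otherwise, let $\sigma=\tau^*-1$ and $p=\min_jr_j(\sigma)$. We claim that $r_i(\tau_i)\leq r_i(\sigma)$ for every $i$. If buyer $i$'s price does not change between $\sigma$ and $\tau^*$, this follows from $\tau_i\leq\tau^*$. If it does change, then the demands of the others are the same at both times, so $\tau_i\leq\sigma$. This proves the claim, and so $y_i\geq d_i[\sigma]$.

At time $\sigma$, buyer $i$ is willing and able to pay for her demand. Thus $W_i(y_i)\geq W_i(d_i[\sigma])\geq p\,d_i[\sigma]$. Total demand at time $\sigma$ exceeds $s$. It is therefore at least $1/2$ for a divisible good, and at least $\lfloor k/2\rfloor+1$ for identical units. This proves (i).

In both cases, buyer $i$ faces a price $r\leq\gamma p$. For (ii), we use an inequality of \citet{FLP19}, with its short proof. Let $x$ be admissible. If $rx>B_i$, then $W_i(x)\leq rx$. Otherwise $x$ is affordable, so $v_i(y_i)\geq v_i(y_i)-ry_i\geq W_i(x)-rx$, and trivially $B_i\geq W_i(x)-rx$. Either way, $W_i(x)\leq W_i(y_i)+rx$.
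\end{proof}

\subsection{The Lower Bound}
\label{apx:lower}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
A $1.39$-approximation obtains at least $\alpha\,\OPT$ for $\alpha=0.719$. Suppose that such a mechanism exists, and let $V=1/(1-\alpha)$. Fix buyer 2 to have value $1$ and budget $1$.

First let buyer 1 have budget $V$ and value $v\in[0,V]$. Denote her quantity, payment and utility by $x(v)$, $t(v)$ and $U(v)$. She can afford the outcome of each of these reports. Truthfulness therefore implies $U(V)=U(0)+\int_0^Vx(v)\dd v$ \citep{Mye81}, with $U(0)\geq0$. For $v>1$, the optimum is $v$ and the mechanism obtains at most $vx(v)+1-x(v)$. Hence $x(v)\geq(\alpha v-1)/(v-1)$, and
\[
U(V)\geq\int_{1/\alpha}^{V}\frac{\alpha v-1}{v-1}\dd v=\frac{2\alpha-1}{1-\alpha}-2(1-\alpha)\ln\frac{\alpha}{1-\alpha}>1.03.
\]

Now write $x=x(V)$ and $t=t(V)$, and let buyer 1 have budget $B>t$ and value $H>B$. She can obtain $(x,t)$ by misreporting, so her quantity under truthful reporting is at least $x-t/H$. The mechanism then obtains at most $B+1-x+t/H$, while $\OPT\geq B+1-B/H$. Letting $H\to\infty$ and $B\downarrow t$ gives $t+1-x\geq\alpha(t+1)$, that is, $Vx\leq t+1$. Thus $U(V)=Vx-t\leq1$, a contradiction.
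\end{proof}

\subsection{Soft Budgets}
\label{apx:soft}

\begin{proof}[Proof of Proposition~\ref{prop:soft}]
The function $g$ in \eqref{eq:soft proxy} is non-increasing and at most $v'$, so it is a proxy curve. Take $p$ from Lemma~\ref{lem:prices}, fix a buyer, and let $T=(1-a)px^*$. Letting $x\uparrow x^*$ in the inequality $g(x)\geq p$, and using concavity of $v$, gives
\begin{equation}
\label{eq:soft left}
T\leq B\qquad\text{and}\qquad v'\geq p\,h'(T)\ \text{ on }(0,x^*).
\end{equation}
If $T<B$, then for $x$ slightly above $x^*$ the first constraint in \eqref{eq:soft proxy} is slack at $q=p$. There, $g(x)\leq p$ forces $v'(x)\leq p\,h'((1-a)xp)$. Letting $x\downarrow x^*$ gives
\begin{equation}
\label{eq:soft right}
T=B\qquad\text{or}\qquad v'\leq p\,h'(T)\ \text{ on }(x^*,\infty).
\end{equation}

\emph{Feasibility.} On $[0,ax^*]$, the schedule has slope at most $p$, and $P\leq apx^*\leq T$ because $a<1/2$. By \eqref{eq:soft left}, these quantities are affordable and the utility $v-h\circ P$ is non-decreasing on them. Beyond $x^*$, the schedule has slope at least $p$ and $P\geq T$, with strict inequality if $p>0$. By \eqref{eq:soft right}, either these quantities are unaffordable or the utility is non-increasing on them. Hence the assigned quantity lies in $[ax^*,x^*]$.

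\emph{Welfare.} Let $y_0=ax^*$. As in Theorem~\ref{thm:concave}, it suffices to show that
\[
\Delta(z)=W(z)+p(x^*-z)\leq(1+c)W(y_0)\qquad\text{for all }z\geq0.
\]
The function $W$ is concave and non-decreasing, and $W'=v'/h'(W)$ almost everywhere on the set where $W<B$. By \eqref{eq:soft left}, $W'\geq p$ almost everywhere on the part of $(0,x^*)$ where $W<T$. It follows that $W(y_0)\geq py_0$ and $W(x^*)\geq T$. By \eqref{eq:soft right}, $W'\leq p$ almost everywhere beyond $x^*$, so we may assume $z\leq x^*$. If $x^*=0$, there is nothing left to prove.

For $z\in[y_0,x^*]$, we have $W(z)\leq zW(y_0)/y_0$ and $p\leq W(y_0)/y_0$. Hence $\Delta(z)\leq W(y_0)/a=(1+c)W(y_0)$. Now let $z<y_0$. If $W(y_0)<T$, then $W'\geq p$ on $(0,y_0)$, so $\Delta(z)\leq\Delta(y_0)$, which we have just bounded. If $W(y_0)\geq T$, then $px^*=cT\leq cW(y_0)$, so $\Delta(z)\leq W(y_0)+px^*\leq(1+c)W(y_0)$.
\end{proof}

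\end{document}
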